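# ALPs on shell, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which tree-level amplitudes of a massless axion-like particle (ALP) come from a shift-symmetric Lagrangian. One condition is necessary and sufficient: a soft ALP must act on each external particle as a fixed infinitesimal flavor rotation, plus a spin-dependent term if the particle is massive. The proof covers any number of external ALPs, operators of any dimension, non-abelian gauge bosons, chiral fermions and massive particles of any spin. The condition replaces three conditions proposed by Bertuzzo, Grojean and Salla, which beyond first order in the ALP couplings are neither necessary nor sufficient. It fixes the form of the ALP–gluon coupling at tree level. We also compute the limit in which any number of ALPs become soft, and find it finite without the loop corrections that had been conjectured to be needed. As an application, we prove at every dimension above five a separation between shift-symmetric and shift-breaking operators previously observed up to dimension 15.

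## 1 Introduction

Scattering amplitudes do not depend on the choice of field variables, which makes them a natural place to look for a symmetry that a Lagrangian may hide. For a Goldstone boson the classic signature is the Adler zero, corrected by emission from external legs [2]. Modern soft theorems describe non-vanishing limits in sigma models [3] and in general effective theories [4]. For axions coupled to photons, the limit is proportional to the total photon helicity [5]. These results go from a symmetry, or from a Lagrangian, to the amplitudes.

The opposite direction has been studied mostly for scalars. The Adler zero has been used to reconstruct sigma models and other Goldstone theories [6]. Cheung and Moss derived the symmetry from it in perturbatively unitary, hence renormalizable, theories of massless and massive scalars [7]. For ALPs, operator bases have been built by imposing the Adler zero on contact amplitudes [8] and by Hilbert series [9], and shift breaking at dimension 5 has been characterized by flavor invariants [10].

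The closest work to ours is that of Bertuzzo, Grojean and Salla [1]. They proposed three conditions on ALP amplitudes with matter: a regularity condition on 3-point couplings, a prescription for amplitudes with a Higgs doublet, and the vanishing of the remaining contact amplitudes in the soft limit. With these they recovered the dimension-5 couplings and a basis up to dimension 8. Their gluon coupling required a one-loop computation. In the double soft limit they found singular terms that they could not remove, and conjectured that loops would cure them. Two questions therefore remain: *is there an on-shell condition equivalent to shift symmetry at all orders? And is the multiple soft limit consistent at tree level?*

In this paper we answer both affirmatively, in Theorems 1 and 2. That shift symmetry implies a single soft theorem is known in substance [2–5], and we rederive it only in the form we need. Our main result is the converse. To our knowledge, it has not been established to all orders in the presence of fermions or gauge bosons.

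The paper is organized as follows. Section 2 states the condition, solves it for the 3-point couplings and derives the multiple soft limit. Section 3 specializes to the Standard Model (SM) and compares with Ref. [1]. Section 4 completes the proof of Theorem 1 by induction and applies it to operator counting. We conclude in Section 5. Two lemmas on local operators are proved in Appendices A and B.

## 2 ALP couplings to matter

### 2.1 General remarks

We consider four-dimensional theories with a compact unbroken gauge group $G$. The matter consists of massless scalars, massless Weyl fermions and massive particles of any spin, in any representations of $G$. The ALP $\phi$ is a massless gauge-singlet scalar. We assume that every abelian generator acts non-trivially on some matter field.

Massive particles are described by real or Majorana fields. Their kinetic operator $\Gamma(p)$ is Lorentz covariant, gives states of positive norm, and is such that $(p^2-m^2)\Gamma^{-1}(p)$ is a polynomial. Particles of equal mass and spin use copies of the same $\Gamma$. The Klein–Gordon, Majorana, Proca and Singh–Hagen [11] fields are of this type. In particular, the $W$ and $Z$ in unitary gauge count as matter.

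The Lagrangian is Hermitian and Lorentz and gauge invariant. It is built from matter fields, field strengths and their covariant derivatives, and we call the number of such factors the *order* of a term. We write it as a formal series $\mathcal L=\mathcal L_2+\mathcal L_3+\dots$, where $\mathcal L_2$ contains the canonical kinetic and mass terms and each $\mathcal L_N$ is a polynomial.

To *linearize* an operator is to replace $D_\mu$ by $\partial_\mu$ and $F_{\mu\nu}$ by $\partial_\mu A_\nu-\partial_\nu A_\mu$. Operators of order $N$ with the same linearization differ by terms of higher order. An operator of order $N$ first contributes to amplitudes with $N$ legs, through the vertex of its linearization.

We call a theory *shift-symmetric* if its Lagrangian can be brought to the form

$$
\mathcal L=\mathcal L_{\rm inv}+\frac{\phi}{2f}\,C_{ab}\,F^a_{\mu\nu}\tilde F^{b\,\mu\nu},
\tag{2.1}
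$$

where $\mathcal L_{\rm inv}$ contains $\phi$ only through its derivatives. The allowed operations are integration by parts and local covariant redefinitions $\chi\to\chi+Z$ of the fields $\chi$, with $Z$ of order at least two. They leave tree amplitudes unchanged [12].

All amplitudes below are at tree level, with incoming and possibly complex momenta. Take $n\ge3$ hard particles with momenta $p_i$ and wave functions $u_i$. Their configuration is *generic* if the $p_i$ are non-zero and not all parallel, and no propagator of the $n$-point amplitude $\mathcal A_n$ is on its pole. Generic configurations are dense (Appendix A). We add an ALP of momentum $\tau q$, with $q^2=0$ and $q\cdot p_i\neq0$. The hard momenta are deformed on shell by $O(\tau)$ to conserve momentum, and the soft limit is $\tau\to0$.

A *flavor rotation* $t$ is a constant anti-Hermitian matrix that commutes with $G$. It acts among particles of equal mass and spin, or equal helicity, leaves spin indices untouched, and acts on antiparticles by its complex conjugate. On scalars and massive particles it is therefore real and antisymmetric. On massless particles of helicity $\pm h\ne0$ it is a pair $t_+$, $t_-=t_+^*$.

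> **ALP soft condition**
>
> *There are a flavor rotation $t$ and matrices $w^\mu(p)$ such that, for every amplitude and all generic hard momenta,*
> $$
> \lim_{\tau\to0}\mathcal A_{n+1}[\phi(\tau q),u_1,\dots,u_n]=\sum_{i=1}^n\mathcal A_n[u_1,\dots,S(p_i,q)u_i,\dots,u_n],
> \qquad S(p,q)=t+\frac{q\cdot w(p)}{q\cdot p}.
> \tag{2.2}
> $$
> *Here $w^\mu$ acts among states of equal mass, obeys $p\cdot w(p)=0$, and vanishes on massless particles. The hard particles may include ALPs.*

Neither $t$ nor $w$ has to be specified in advance. The condition asks only that they exist and be the same for all amplitudes.

**Theorem 1.** *A theory is shift-symmetric if and only if it satisfies the ALP soft condition. More precisely, for each $N\ge4$, Eq. (2.2) holds for all amplitudes with at most $N$ legs if and only if $\mathcal L$ can be brought to the form (2.1) up to terms of order $N+1$ and higher.*

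The proof uses four lemmas. Let $E$ denote the linearized equations of motion. An expression $E\cdot U+\partial\cdot K$ always has $U$ and $K^\mu$ built from linearized covariant factors, and is Lorentz and $G$ invariant.

**Lemma 1.** *If the vertex of an invariant linearized operator of order $n\ge3$ vanishes at all generic on-shell configurations, the operator has the form $E\cdot U+\partial\cdot K$. A current of order $n\ge3$ that is conserved when $E=0$ equals $\partial_\nu M^{\mu\nu}$ when $E=0$, with $M$ antisymmetric.*

**Lemma 2.** *An invariant linearized bilinear operator can be written as*

$$
\mathcal B=\mathcal B_M+\tfrac12\,(y\,\psi\psi+\text{h.c.})+\frac1{2f}\big(C_{ab}F^a\tilde F^b+\hat C_{ab}F^aF^b\big)+E\cdot U+\partial\cdot K .
\tag{2.3}
$$

*Here $\psi$ are the massless fermions, $C$ and $\hat C$ are real and symmetric, and $\mathcal B_M$ pairs massless scalars, or massive fields of equal mass. If the on-shell forward matrix element $\mu$ of $\mathcal B_M$ vanishes, one can take $\mathcal B_M=0$.*

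Let $\partial_\phi$ be the derivative with respect to the undifferentiated ALP field, with all derivatives of $\phi$ held fixed, and let $\int_0^\phi$ be the corresponding integral. Setting an ALP momentum to zero in the vertex of an operator $R$ gives the vertex of $\partial_\phi R$.

**Lemma 3.** *Let $R$ be a term of order $N\geq3$ in $\mathcal L$ with $\partial_\phi R=E\cdot U+\partial\cdot K$. Then a redefinition and an integration by parts remove the undifferentiated $\phi$ from $R$, changing otherwise only terms of higher order.*

*Proof.* The operator $\partial_\phi$ commutes with $\partial_\mu$, and it annihilates $E$ because $\phi$ is massless. With $Z=\int_0^\phi U$ we therefore have

$$
\partial_\phi\Big(R-E\cdot Z-\partial\cdot\!\int_0^\phi\! K\Big)=0 .
\tag{2.4}
$$

The covariantized redefinition $\chi\to\chi-Z$ adds $-E\cdot Z$ to $\mathcal L$, up to terms of order $N+1$ and higher. ∎

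**Lemma 4.** *Let $p_i$ be non-null vectors and $p_i\cdot W_i=0$. If $\sum_i q\cdot W_i/(q\cdot p_i)$ is independent of the null vector $q$, it is zero.*

*Proof.* After merging terms, we may assume that no two $p_i$ are parallel. The complex null vectors orthogonal to $p_1$ form an irreducible cone that spans $p_1^\perp$, and no other denominator vanishes identically on it. The absence of a pole requires $q\cdot W_1=0$ on this cone. Then $W_1\propto p_1$, and $p_1\cdot W_1=0$ gives $W_1=0$. The same holds for every $i$. ∎

### 2.2 The soft factor of a shift-symmetric theory

We first show that Eq. (2.1) implies Eq. (2.2), working in Feynman gauge. Every vertex with the soft ALP is $O(\tau)$. This includes the last term of Eq. (2.1), since $C_{ab}F^a\tilde F^b$ is a total derivative. At generic momenta, the only propagators of order $1/\tau$ arise when the ALP joins an external leg at a cubic vertex and the intermediate particle has the same mass.

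To first order in $\tau$, a cubic vertex from $\mathcal L_{\rm inv}$ is that of $\partial_\mu\phi\,J^\mu$, with $J^\mu$ a Hermitian, gauge-invariant bilinear. If $\mathcal J^\mu(p)$ is its forward matrix element, the leg is multiplied by

$$
S(p,q)=\frac{i\,q\cdot\mathcal J(p)}{2\,q\cdot p}.
\tag{2.5}
$$

This also holds when the intermediate particle is a gauge boson. The vertex depends on its field strength, so at leading order the wave leaving the propagator is orthogonal to $p$. It is then a physical polarization plus a multiple of $p^\mu$, and the latter drops out by the Ward identity of $\mathcal A_n$.

For a massive particle, split $\mathcal J^\mu$ into its parts along and orthogonal to $p^\mu$. This gives Eq. (2.2) with $t=i\,p\cdot\mathcal J/2m^2$ and $w^\mu=i\mathcal J_\perp^\mu/2$. Since $p\cdot\mathcal J$ is Hermitian and Lorentz invariant, $t$ is anti-Hermitian and acts only on flavor. The vertex and the kinetic operator are both graded symmetric under exchange of the two hard legs, which reverses $p$. The states are normalized by $\partial\Gamma/\partial p_\mu$, which acquires one extra sign under this exchange. Hence $t$ is antisymmetric, and it is a flavor rotation.

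For massless particles, $\mathcal J^\mu$ is a covariant polynomial in the spinors $\lambda,\tilde\lambda$ of the single momentum $p$. The only vector of this kind is $\lambda\tilde\lambda=p$, as in the Weinberg–Witten argument [13]. It can arise only from the usual flavor currents of scalars and fermions, because a field strength already carries two spinors of the same type. Again $S$ is a flavor rotation.

Finally, consider the coupling $\frac{\phi}{2f}(CF\tilde F+\hat CFF)$, where we include $\hat C$ for later use. Choose conventions in which $\tilde F=\mp iF$ for helicity $\pm1$. The first-order correction to an external wave obeys $\Box\,\delta A^\nu=\frac2f\partial_\mu\phi\,(\hat CF^{\mu\nu}+C\tilde F^{\mu\nu})$, so that

$$
\delta A^\nu=s_\pm\Big(\epsilon^\nu-\frac{q\cdot\epsilon}{q\cdot p}\,p^\nu\Big),\qquad s_\pm=\frac{\hat C\mp iC}{f}.
\tag{2.6}
$$

The $p^\nu$ term again drops out. For $\hat C=0$ this is a flavor rotation, namely the helicity phase of Ref. [5]. This proves the "only if" part of Theorem 1. Terms of order $N+1$ do not affect amplitudes with at most $N$ legs, so its truncated version follows as well.

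### 2.3 Scalars and massive particles

We now start the converse, and assume Eq. (2.2) for 4-point amplitudes. Applying Lemma 2 to $\partial_\phi\mathcal L_3$ and then Lemma 3, we can arrange that

$$
\mathcal L_3=\mathcal L_{3,\rm inv}+\int_0^\phi\mathcal B_M+\frac\phi2\,(y\,\psi\psi+\text{h.c.})+\frac\phi{2f}\big(CF\tilde F+\hat CFF\big).
\tag{2.7}
$$

We must show that $\mu$, $y$ and $\hat C$ vanish.

Take as hard particles an ALP of momentum $k$ and two particles $a,b$ of equal mass, either massive or massless scalars. Only $\mathcal B_M$ can produce a $1/\tau$ term in the 4-point amplitude. Its coefficient is proportional to

$$
\sum_{i=1}^3\frac{\mathcal A_3[\dots,\mu u_i,\dots]}{q\cdot p_i}.
\tag{2.8}
$$

At a generic configuration no two of the three momenta are parallel, so the functions $1/(q\cdot p_i)$ are linearly independent on the light cone. The existence of the limit then requires $\mathcal A_3[\phi(k),\mu u_a,u_b]=0$.

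Now let $k\to0$ with $k\cdot p_a=0$. In this limit $\mathcal A_3$ tends to the matrix $\mu$, so $\mu^2=0$. Since $\mu$ is Hermitian, $\mu=0$, and we can drop $\mathcal B_M$. This step extends to any spin an argument given for scalars in Ref. [7].

### 2.4 Massless fermions

Take as hard particles an ALP and massless fermions $1,2$ of helicities $-\frac12,+\frac12$. Choose the branch of 3-point kinematics with $[12]\neq0$. All hard particles are massless, so the right-hand side of Eq. (2.2) is independent of $q$.

On the left-hand side, the only dependence on $q$ comes from the $y$ vertex on the two fermion legs. Up to signs, this vertex and the adjacent propagator replace the wave functions by

$$
|1\rangle\to y\,\frac{|q]}{[1q]},\qquad |2]\to y^\dagger\frac{|q\rangle}{\langle2q\rangle}.
\tag{2.9}
$$

The first term has a pole at $[1q]=0$, which the second cannot cancel. At the pole $|q]\propto|1]$, so the residue is $y$ times the on-shell amplitude of an ALP and two fermions of helicity $+\frac12$. That amplitude is $y^\dagger[12]$, since operators with derivatives give angle brackets, which vanish on this branch. Hence $y^\dagger y=0$, and $y=0$.

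### 2.5 Flavor rotations and gauge bosons

The cubic couplings now give a soft factor on matter legs as in Section 2.2. Its flavor rotation $t^0$ need not equal the $t$ of Eq. (2.2). Let $\delta t=t-t^0$ on the matter fields, and use as new fields

$$
\chi+Z,\qquad Z=\int_0^\phi\delta t\,\chi .
\tag{2.10}
$$

The leg factor is the part of the classical solution that is bilinear in the soft and hard waves, so it changes by $\delta t$. The cubic Lagrangian changes by $-E\cdot Z$. Now $\partial_\phi(E\cdot Z)=E\cdot\delta t\chi$ is a total derivative, because $\delta t$ is a symmetry of the free Lagrangian. By Eq. (2.4) with $U=0$, an integration by parts absorbs the new term into $\mathcal L_{3,\rm inv}$. We may therefore assume that $t^0=t$ on all matter.

The soft limit of a 4-point amplitude consists of the leg factors and of the quartic vertex at $q=0$. That vertex receives two contributions:

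- The vertex $v_3$ of $\partial_\phi\mathcal L_4$, which contains each gauge boson through its field strength.
- For three gauge bosons of a simple factor of $G$, the non-abelian part of $\hat CFF$. It equals $-2\hat C/f$ times the Yang–Mills vertex $\mathcal A_3^{\rm YM}$.

The non-abelian part of $CF\tilde F$ does not contribute, being a total derivative.

Compare this with Eq. (2.2). The difference of the $w$ terms is the only part that could depend on $q$, so it vanishes by Lemma 4. What remains is

$$
\sum_{\text{gauge legs }i}\mathcal A_3[\dots,(t-s)u_i,\dots]=v_3-\frac{2\hat C}{f}\,\mathcal A_3^{\rm YM}.
\tag{2.11}
$$

Let one leg be a gauge boson of helicity $+1$, momentum $k$ and polarization $\epsilon$. Let the other two have equal mass, and momenta $p$ and $-p-k$. For complex momenta we can have $k\cdot p=0$ and $\epsilon\cdot p\neq0$. Now scale $k\to0$ at fixed $\epsilon$. Then $v_3\to0$, while $\mathcal A_3$ tends to the minimal coupling, $2\,\epsilon\cdot p$ times the charge matrix.

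*Abelian gauge bosons.* Take the other two legs to be charged matter. The charge matrices of the abelian generators are linearly independent by assumption, so Eq. (2.11) gives $t_+=s_+$.

*A simple factor.* Here $t_+$, $C$ and $\hat C$ are numbers, and $t_-=-t_+$. Take the other two legs to be gauge bosons of opposite helicities. Equation (2.11) becomes

$$
t_+-\frac{3\hat C-iC}{f}=-\frac{2\hat C}{f},
\tag{2.12}
$$

which again says that $t_+=s_+$.

Since $t_+$ is anti-Hermitian, Eq. (2.6) now gives

$$
\hat C=0,\qquad t_\pm=\mp\,iC/f .
\tag{2.13}
$$

Thus the cubic Lagrangian has the form (2.1), and its flavor rotation equals $t$ on every particle. This is the starting point of the induction in Section 4.

### 2.6 Multiple soft limit

We now give $r$ ALPs the momenta $\tau q_1,\dots,\tau q_r$. We assume that no sum of two or more $q_j$ is null, and that no non-empty sum is orthogonal to a hard momentum.

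**Theorem 2.** *Consider a Lagrangian of the form (2.1) in which $\phi$ is the only massless gauge-singlet scalar, and let $S$ be its soft factor. Then*

$$
\lim_{\tau\to0}\mathcal A_{n+r}=\sum_{I_1\sqcup\dots\sqcup I_n=\{1,\dots,r\}}\mathcal A_n\big[\mathcal S(p_1,I_1)u_1,\dots,\mathcal S(p_n,I_n)u_n\big],
\tag{2.14}
$$

*where $\mathcal S(p,\emptyset)=1$ and, with $\omega_j=p\cdot q_j$,*

$$
\mathcal S(p,I)=\sum_{\substack{\text{orderings}\\(j_1,\dots,j_b)\text{ of }I}}\ \prod_{k=1}^{b}\frac{\omega_{j_k}}{\omega_{j_1}+\dots+\omega_{j_k}}\ \ S(p,q_{j_b})\cdots S(p,q_{j_1}).
\tag{2.15}
$$

*Proof.* Call an internal line *composite* if one side of it contains only soft ALPs. Such a line is a bosonic gauge singlet, so it is a massive field, an ALP or an abelian gauge boson. We claim that its subdiagram, including its propagator, supplies a factor $O(\tau^2)$ to the vertex on which it ends. An external soft ALP supplies $O(\tau)$.

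We argue by induction on the size of the subdiagram. The vertex that produces the line has at least two incoming soft lines, so it is $O(\tau^2)$. There are three cases.

- A massive propagator is $O(1)$, and the claim follows.
- For an ALP, the propagator gives $\tau^{-2}$ and the derivative at each end gives $\tau$.
- For an abelian gauge boson, the propagator gives $\tau^{-2}$ and the field strength at the producing vertex gives $\tau$. The claim could then fail only for a vertex with two external ALPs carrying one derivative each. But $\partial_\mu\phi\,\partial_\nu\phi\,F^{\mu\nu}$ and its dual vanish identically.

Now consider the vertices at which soft lines meet hard lines. Each is at most $O(\tau)$. Only those on an external hard leg are accompanied by a singular propagator, and each has at most one, of order $1/\tau$. A diagram therefore survives only if every soft ALP attaches by itself to an external leg, at a cubic vertex, with all intermediate masses equal to that of the leg.

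On such a leg, the $k$-th vertex gives $2\tau\omega_{j_k}S(p,q_{j_k})$ and the following propagator gives $1/[2\tau(\omega_{j_1}+\dots+\omega_{j_k})]$. On gauge legs, terms proportional to $p^\mu$ are annihilated by the next vertex or by the Ward identity. Summing over assignments and orderings gives Eqs. (2.14) and (2.15). ∎

The ordered product is familiar from multiple soft emission of pions and gluons [14]. Multiple soft limits in scalar theories are treated in Ref. [15].

The weights in Eq. (2.15) add up to one, by the eikonal identity. For real momenta with the ALPs all emitted or all absorbed, they are also positive, so

$$
\|\mathcal S(p,I)\|\le\prod_{j\in I}\|S(p,q_j)\| .
\tag{2.16}
$$

In the rest frame of a massive particle, $S$ is a linear function of the direction $\vec n$ of the ALP plus a constant. For a massless particle it is constant. The multiple soft factor is therefore bounded on this whole phase space, including its collinear regions.

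As an example, take a massive fermion with the coupling $\frac{c}{2f}\partial_\mu\phi\,\bar\psi\gamma^5\gamma^\mu\psi$. Equation (2.5) gives $S=\frac{ic}{2f}\,\vec n\cdot\vec\sigma$, up to a conventional sign, and for two ALPs

$$
\mathcal S=-\frac{c^2}{4f^2}\Big[\vec n_1\cdot\vec n_2+i\,\frac{\omega_1-\omega_2}{\omega_1+\omega_2}\,(\vec n_1\times\vec n_2)\cdot\vec\sigma\Big].
\tag{2.17}
$$

The denominator can vanish only if one ALP is absorbed and the other emitted. That is the physical pole at which the fermion goes on shell after scattering off the ALP.

In the non-derivative basis the same theory has the mass term $-m\bar\psi e^{\pm ic\phi\gamma^5/f}\psi$. Two insertions of the cubic coupling then give a $1/\tau$ pole, which the term $\frac{c^2m}{2f^2}\phi^2\bar\psi\psi$ cancels. Reference [1] reports that a contact amplitude cancels one singular term and that others remain. Those terms are not displayed there, so we cannot compare them individually. However, Eq. (2.17) is the complete tree-level factor, and it leaves no divergence for loops to cancel.

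## 3 ALP interactions with the SM particles

Theorem 1 applies directly in both phases of the SM, so no separate prescription is needed for the Higgs. Here we work in the unbroken phase with all particles massless, as in Ref. [1]. Then $S=t$, and Eq. (2.14) reduces to

$$
\lim_{\tau\to0}\mathcal A_{n+r}=\Big(\sum_{i=1}^nt_i\Big)^r\mathcal A_n ,
\tag{3.1}
$$

where $t_i$ acts on the $i$-th hard leg.

### 3.1 $\phi VV$ amplitudes

For $V=B,W,G$, the 3-point amplitudes are $g_V^-\langle12\rangle^2/f$ and $g_V^+[12]^2/f$. In the conventions of Ref. [1], $g_V^\mp=\pm iC_V-\hat C_V$. Equation (2.13) therefore gives

$$
g_V^-=-g_V^+=iC_V,\qquad C_V\in\mathbb R .
\tag{3.2}
$$

Reference [1] obtained this relation from electroweak symmetry breaking for $B$ and $W$, and from a one-loop anomalous dimension for gluons. Here it follows at tree level in all three cases. For gluons it needs only the amplitude $\mathcal A_4[\phi GGG]$, so it holds even without quarks.

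### 3.2 Fermions and the Higgs

Let $\mathcal A_3[\bar\psi_L\psi_RH]=Y[12]$. Write $t=iA/f$ on $\psi_L$ and $t=iB/f$ on $\psi_R$, with $A,B$ Hermitian, and absorb the phase of the Higgs into $B$. Equation (3.1) becomes

$$
\lim_{\tau\to0}\mathcal A_{3+r}[\phi^r\,\bar\psi_L\psi_RH]=\frac{[12]}{f^r}\,\frac{d^r}{d\theta^r}\Big(e^{-i\theta A}\,Y\,e^{i\theta B}\Big)\Big|_{\theta=0}.
\tag{3.3}
$$

For $r=1$ we recover the coupling $i(YB-AY)$ of Refs. [1,10]. In Ref. [1] this was the only contact amplitude found not to vanish in the soft limit. Equation (3.3) shows that it is the first of an infinite tower. The next member has coefficient $-(A^2Y-2AYB+YB^2)/f^2$. Similar towers accompany higher-dimensional SM operators that are not invariant under $t$. The corresponding relations among Wilson coefficients are listed up to dimension 8 in Ref. [9].

Two examples with one flavor and a real $b\ne0$ show that the three conditions of Ref. [1] do not characterize shift symmetry.

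*They are not necessary.* Replace the Yukawa coupling by $Ye^{ib\phi/f}$. This theory is shift-symmetric, as one sees by rephasing $\psi_R$. Yet $\mathcal A_5[\phi^2\bar\psi_L\psi_RH]=-b^2Y[12]/f^2$ is a contact amplitude that does not vanish in the soft limit.

*They are not sufficient.* Replace it instead by $Y(1+ib\phi/f)$. The coupling at order $1/f$ is of the allowed form and there is no other ALP contact amplitude, so the three conditions hold. Equation (2.2) for $\mathcal A_4$ forces $\sum_it_i$ to act on these legs as $ib/f$. It then requires $\mathcal A_5\to-b^2Y[12]/f^2$, whereas $\mathcal A_5=0$. By Section 2.2, the theory is not shift-symmetric.

## 4 Constructing higher-point functions

### 4.1 Contact amplitudes

We now finish the proof of Theorem 1. Let $N\ge4$, and suppose that

$$
\mathcal L=\mathcal L'+R+(\text{terms of order}>N).
\tag{4.1}
$$

Here $R$ has order $N$, and $\mathcal L'$ has the form (2.1), contains only terms of lower order, and has flavor rotation $t$. Sections 2.3–2.5 establish this for $N=4$.

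The theories $\mathcal L$ and $\mathcal L'$ have the same amplitudes with $N-1$ legs. Their amplitudes with $N$ legs differ by the vertex of $R$. Both satisfy Eq. (2.2) with the same $t$: the first by hypothesis, and the second by Section 2.2, with some $w'$ in place of $w$. Subtracting the two equations gives

$$
\text{vertex of }\partial_\phi R=\sum_{\text{massive legs }i}\frac{q_\mu\,\mathcal A_{N-1}[\dots,(w^\mu-w'^\mu)u_i,\dots]}{q\cdot p_i}.
\tag{4.2}
$$

The left-hand side does not depend on $q$, so by Lemma 4 it vanishes at every generic configuration. The operator $\partial_\phi R$ has order $N-1\ge3$, and Lemma 1 gives $\partial_\phi R=E\cdot U+\partial\cdot K$. Lemma 3 then removes the undifferentiated $\phi$ from $R$.

This leaves the cubic terms, and hence $t$, unchanged, so Eq. (4.1) holds with $N$ replaced by $N+1$. The step uses only amplitudes with at most $N$ legs. Each order of $\mathcal L$ is modified finitely many times, so the successive redefinitions compose to a formal series. This proves Theorem 1. ∎

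The proof also explains why $\phi F\tilde F$ is the only term in Eq. (2.1) that keeps an undifferentiated ALP. Such a term requires a failure of Lemma 1, which can occur only with fewer than three hard particles.

### 4.2 Operator counting

Let $V_N$ be the space of invariant linearized operators of order $N$, modulo equations of motion and total derivatives. Define $V_N'$ in the same way, but forbid an undifferentiated $\phi$ both in the operators and in the currents used to integrate by parts.

**Proposition 3.** *For any masses and spins and $N\geq4$, the sequence*

$$
0\longrightarrow V'_N\longrightarrow V_N\xrightarrow{\ \partial_\phi\ }V_{N-1}\longrightarrow0
\tag{4.3}
$$

*is exact. If all particles are massless, the corresponding sequence graded by mass dimension $d$ is exact for every $d>5$.*

*Proof.* We work modulo the equations of motion. The map $\partial_\phi$ is onto because $\int_0^\phi$ is a right inverse. Exactness in the middle is Eq. (2.4).

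For injectivity, suppose that an operator without undifferentiated $\phi$ equals $\partial\cdot K$. Then $j^\mu=\partial_\phi K^\mu$ is a conserved current of order $N-1\geq 3$, so $j^\mu=\partial_\nu M^{\mu\nu}$ by Lemma 1. The current $K^\mu-\partial_\nu\int_0^\phi M^{\mu\nu}$ has the same divergence as $K^\mu$ and is annihilated by $\partial_\phi$. The operator therefore vanishes in $V_N'$.

In the massless case, $j^\mu$ has dimension $d-2>3$. We use the known fact that, in a free massless theory, every gauge-invariant conserved vector current of dimension above 3 has the form $\partial_\nu M^{\mu\nu}$ [16]. (The only conformal multiplets giving non-trivial conserved vectors are those of a free scalar and of a current of dimension 3.) The same argument then applies for every $N$. ∎

By Lemma 1, the kernel of $\partial_\phi$ in Eq. (4.3) is the space of contact amplitudes with an Adler zero. The bases built from that requirement in Refs. [1,8] therefore agree with the bases of derivative operators at every dimension, for $N\ge4$. The tables of Ref. [1] describe the freedom left after forced terms such as Eq. (3.3) have been included.

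Let $\mathcal H_d$ and $\mathcal H'_d$ be the Hilbert series of $V$ and $V'$ at dimension $d$ in the massless case. Both include ALP-independent operators, and we count $\partial\phi$ as one ALP and one derivative. Then

$$
\mathcal H_d=\mathcal H_d'+\phi\,\mathcal H_{d-1}\qquad\text{for all }d>5 .
\tag{4.4}
$$

This proves at all dimensions the separation of shift-symmetric and shift-breaking operators, called Peccei–Quinn breaking isolation, that Grojean, Kley and Yao observed in their computation up to dimension 15 [9].

## 5 Conclusions

Shift symmetry can be read off from tree amplitudes with one condition. It holds exactly when the single soft limit acts on each leg through a fixed flavor rotation, together with a spin-dependent term for massive particles. Four-point amplitudes constrain the cubic couplings, including the coupling to gluons. At each higher multiplicity the condition fixes the part of the contact amplitude that survives in the soft limit, and the remaining freedom is that of derivative operators. The multiple soft limit is an ordered product of single soft factors and is finite at tree level.

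Our statements concern local Lagrangians as formal series, an exactly massless ALP, and tree amplitudes. They do not address non-perturbative breaking of the symmetry, or gravity. We also assumed that no abelian gauge boson is decoupled from charged matter. This was used only in Section 2.5, and it can be dropped by requiring $t_+=s_+$ on abelian gauge bosons as part of the soft condition. With several ALPs, Theorem 1 applies to each one separately. Reconstructing the non-abelian algebra that their shifts may generate, in the presence of matter, is a natural next step.

## Appendix A: Proof of Lemma 1

The correspondence between operators and polynomial amplitudes is standard [16]. We prove the version needed here, which includes arbitrary masses and complex 3-point kinematics. We use the spinor variables of Ref. [17].

### A.1 Kinematics

For a massless leg, let $X_i=\mathbb C^4$ be the space of spinors $(\lambda,\tilde\lambda)$. For a massive leg, let $X_i\cong SL(2,\mathbb C)^2$ be the space of $(\lambda^I,\tilde\lambda_I)$ with both determinants equal to $m_i$. With $k$ massive and $l$ massless legs, $X=\prod_iX_i$ is smooth of dimension $\Delta=6k+4l$. Let $P:X\to\mathbb C^4$ be the total momentum, and let $\Omega=P^{-1}(0)$.

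A point is critical for $P$ if some $v\neq0$ obeys $v\cdot dp_i=0$ for all $i$. There are two cases.

- If $v^2\ne0$, the massless spinors vanish and every massive $p_i$ is parallel to $v$. For a fixed direction of $v$ this set has dimension $3k$.
- If $v=\eta\tilde\eta$ is null, then $k=0$, $\lambda_i\propto\eta$ and $\tilde\lambda_i\propto\tilde\eta$. For a fixed direction of $v$ and fixed $P$ this set has dimension $2l-1$.

If $P\neq0$, the direction of $v$ is that of $P$. If $P=0$, it varies over three dimensions in the first case and two in the second. The critical points in a fiber of $P$ therefore have at most the following dimensions:

| | $k>0$ | $k=0$ |
|---|---|---|
| $P\neq0$ | $3k$ | $2l-1$ |
| $P=0$ | $3k+3$ | $2l+1$ |

At all other points the fiber is smooth of dimension $\Delta-4$. Two consequences follow.

(i) For $n=k+l\ge2$, fibers over $P\ne0$ have dimension at most $\Delta-4$, and $\Omega$ has dimension at most $\Delta-3$.

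(ii) For $n\ge3$, the critical points in $\Omega$ have dimension less than $\Delta-4$.

Let $n\geq3$. Every component of $\Omega$ has dimension at least $\Delta-4$. By (ii), it has exactly this dimension and is generically smooth. So $\Omega$ is a complete intersection in a smooth variety, and it is Cohen–Macaulay. A generically reduced Cohen–Macaulay scheme is reduced, and the Koszul complex of a complete intersection is exact in positive degrees [18]. Thus:

(a) A polynomial that vanishes on $\Omega$ has the form $P_\mu k^\mu$, with $k^\mu$ polynomial.

(b) If $P_\mu j^\mu=0$ on $X$, then $j^\mu=P_\nu M^{\mu\nu}$, with $M$ polynomial and antisymmetric.

It remains to check that generic configurations are dense in $\Omega$. A propagator pole splits the legs into two sets of at least two legs each, with a total momentum on a three-dimensional mass shell. By (i), this locus has dimension at most $\max(3+\Delta-8,\ \Delta-6)=\Delta-5$. The locus where a massless $p_i$ vanishes has dimension at most $2+(\Delta-4)-3=\Delta-5$.

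For non-zero momenta, the critical points are exactly those with all momenta parallel. Generic points are therefore dense, and $P$ is a submersion at each of them. The latter property provides the deformation used to define the soft limit.

### A.2 Operators

Evaluation on plane waves identifies the derivatives of a field, modulo its equations of motion, with the polynomials on $X_i$ that transform under the little group like the particle.

For a massless field this is explicit. The $j$-th derivative of a scalar, spinor or self-dual field strength reduces to the symmetric spinor $\lambda^{j+2|h|}\tilde\lambda^j$ or its conjugate.

For a massive field, the derivatives modulo $\Gamma$ form a finitely generated module over polynomials in $p$. It is annihilated by $p^2-m^2$, because $(p^2-m^2)\Gamma^{-1}$ is a polynomial. The complex Lorentz group acts on this module, and acts transitively on the mass shell $X_i/SL(2,\mathbb C)$. The module therefore consists of the sections of a homogeneous vector bundle, whose fiber is dual to the space of polarizations. These sections are the covariant polynomials on $X_i$.

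Taking tensor products, operators of order $n$ modulo $E$ become covariant polynomials on $X$, and $\partial_\mu$ becomes $-iP_\mu$. A vertex that vanishes at generic configurations vanishes on $\Omega$, so by (a) it equals $P_\mu k^\mu$.

The little groups, the Lorentz group, $G$ and the permutations of identical legs all act completely reducibly. We can therefore project $k^\mu$ onto its covariant part, which represents a local current $K^\mu$. The operator equals $\partial\cdot K$ up to terms containing $E$ or its derivatives. Integrating these by parts, projecting onto invariants and taking the Hermitian part gives $E\cdot U+\partial\cdot K$. The same projection applied to (b) gives the statement about currents. ∎

## Appendix B: Proof of Lemma 2

We work modulo equations of motion and total derivatives, so the two fields have momenta $p$ and $-p$.

If their masses differ, the bilinear is annihilated by both $p^2-m_1^2$ and $p^2-m_2^2$, so it vanishes.

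If their masses are equal and non-zero, Appendix A.2 identifies the bilinear with a section of a vector bundle over the smooth complex mass shell. This section is the forward matrix element. If it vanishes for real momenta, it vanishes everywhere by covariance, and the bilinear is trivial.

If both fields are massless, move all derivatives onto the first. With $j$ derivatives, that field transforms as $(j/2+|h|,\,j/2)$ or its conjugate. The second field transforms as $(|h'|,0)$ or $(0,|h'|)$. A Lorentz scalar therefore requires $j=0$ and two fields of the same type. This leaves the product of two scalars, $\psi\psi$, the product of two self-dual field strengths, and their conjugates. The scalar term vanishes exactly when its forward matrix element does. Hermiticity combines the other terms into those of Eq. (2.3). ∎
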